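\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{{\cal N}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\re}{\,{\rm Re}\,}
\newcommand{\cc}{{\rm c.c.}}

\title{Reduction to free motion and global dynamics of\\
2+1 dimensional gravity coupled to $\N$ particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\N$-body problem of 2+1 dimensional gravity in an open universe is
studied in the maximally slicing gauge, with no expansion in the masses or
in the velocities. We construct a canonical transformation, defined on the
whole phase space up to the braiding of the particles, which brings the
hamiltonian to the free form $\ln\sum_a|\Pi_a|^2$. This form was known for
two particles, and for three particles at small velocities.

We then prove that a motion can end in finite time only in a collision and
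that the initial data leading to collisions have measure zero. Every other
motion is asymptotically self-similar, $z_n-z_1=t^{1/(1-\mu)}(\zeta_n+o(1))$,
where $4\pi\mu$ is the total energy. The proofs rest on a dilatation law for
clusters of particles and on a monotonicity formula for the renormalized area
of the time slices.
\end{abstract}

\section{Introduction}

Point particles in 2+1 dimensional gravity \cite{DJH} interact without
radiating. In an open universe the maximally slicing gauge
\cite{BCV,welling,MS} reduces their dynamics to ordinary differential
equations. Cantini, Menotti and Seminara \cite{CMS1} showed that these
equations are hamiltonian for two and three particles, and for any number $\N$
of particles if a conjecture of Polyakov holds. For $\N=2$ they obtained the
logarithm of the hamiltonian of a free particle on a cone, in agreement with
a conjecture of 't Hooft \cite{hooft}. Polyakov's conjecture was later proved
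\cite{CMS2,TZ}, and so was the real analyticity of the accessory parameters
for distinct sources \cite{menotti}.

The existence of the hamiltonian is therefore settled. For $\N\geq3$, however,
it is defined only implicitly through a Liouville equation, and the general
motion has been obtained only at small velocities \cite{BCV}. The work closest
to the present one is that of Ciafaloni and Munier \cite{CM}. For three
particles, to lowest order in the velocities, they found two commuting
conserved momenta in terms of which the hamiltonian is free, and they
suggested that its $U(2)$ symmetry should become $U(\N-1)$ for $\N$ bodies.
Here we obtain the free form for all $\N$ and all velocities, and we
determine the singularities and the long time behavior of the motion.

In sect.2 we recall the field equations and extend the hamiltonian description
to the points where the apparent singularities merge, hit a particle or escape
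to infinity. A global theory cannot avoid these points.

In sect.3 we give the reduction to free motion. The Schlesinger form of the
monodromy problem was brought into 2+1 gravity by Welling \cite{welling}, and
its relation to the Garnier system is classical \cite{schlesinger}. We show
that the Schlesinger equations foliate phase space into lagrangian leaves
on which the hamiltonian is constant, each of which covers the whole
configuration space. The last property is closely related to a theorem of
Deroin and Tholozan \cite{DT}, by which the $SU(1,1)$ monodromies occurring
here are realized by a holomorphic map to the disk for every position of the
punctures. We shall obtain it from the constancy of the hamiltonian.

The reduction does not tell us whether a motion reaches the boundary of
configuration space. In sect.4 we localize the dilatation law of \cite{MS} to
clusters of particles. This gives an estimate of the kind introduced in
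scattering theory by Morawetz and by Graf \cite{graf}. In sect.5 we deduce
that all singularities are collisions and that they occur with probability
zero. The way Liouville's theorem is used there is borrowed from the theory of
point vortices \cite{MP}.

In sect.6 we prove that every motion which exists for all positive times has a
limiting shape. This is the counterpart of the existence of asymptotic
velocities in potential scattering \cite{DG}. The main tool is a monotonicity
formula, similar in its role to Huisken's and in its derivation to Reilly's
identity \cite{huisken}.

All our results are classical. The quantization for $\N\geq3$, which requires
imposing the braid identifications on the wave functions \cite{CM}, is not
solved here.

\section{The hamiltonian on the whole phase space}

The metric is
$ds^2=-N^2dt^2+e^{2\sigma}|dz+N^zdt|^2$.
The masses $4\pi\mu_n$ and the total energy $4\pi\mu$ are fixed, with
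\begin{equation}
\mu_n>0,\qquad \kappa\equiv\mu-\sum_n\mu_n>0,\qquad \alpha\equiv1-\mu>0 .
\end{equation}
The configuration space ${\cal C}$ consists of $\N\geq2$ distinct points $z_n$
modulo translations. The phase space $\Gamma$ is obtained by adding momenta
$P_n$, not all zero, with $\sum_nP_n=0$. Its canonical form is
$\sum_nP_ndz_n+\cc$ We write $\p=\p_z$ and $d^2z=dx\,dy$, and we set
\begin{equation}
q=\sum_n\frac{P_n}{z-z_n},\qquad e^{-\psi}=8\pi^2e^{2\sigma},\qquad
w=|q|^2e^\psi,\qquad \nu=4\pi N,\qquad V=-N^z .
\end{equation}
In the frame which does not rotate at infinity, the hamiltonian constraint and
the equations for the lapse and the shift \cite{MS} read
\begin{align}
\p\pb\psi&=w+\pi\sum_n\mu_n\delta^2(z-z_n),
 &\psi&=\mu\ln|z|^2-H+o(1),\label{psi}\\
\p\pb\nu&=w\nu, &\nu&=\ln|z|^2+\nu_\infty+o(1),\label{nu}\\
\pb V&=-\nu e^\psi\bar q, &V&=o(|z|),\label{V}
\end{align}
where the conditions on the right hold at infinity. Eq.(\ref{psi}) defines
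$H$, which up to a constant is the hamiltonian $\ln s^2$ of \cite{CMS1,CMS2}.
A continuous function $f=o(|z|)$ is recovered from $\pb f$ by
\begin{equation}\label{cauchy}
f(x)-f(y)=-\frac1\pi\int\frac{(x-y)\,\pb f}{(z-x)(z-y)}\,d^2z .
\end{equation}
Thus $V$ is fixed up to a constant, which translates the frame.

In appendix 1 we show that these fields exist, are unique and depend real
analytically on the point of $\Gamma$. We also give their behavior at the
particles and at infinity, and we prove that $\nu\geq0$ and that
\begin{itemize}
\item[(a)] a bounded solution of $(\p\pb-w)\eta=0$ on the plane minus the
particles vanishes;
\item[(b)] $\int\nu\,(\p\pb-w)\eta\,d^2z=-\pi\eta(\infty)$ for $\eta$ in the
Sobolev space $W^{2,p}$ of the Riemann sphere, $p>1$.
\end{itemize}
By uniqueness, for complex $\lambda\neq0$,
\begin{equation}\label{scaling}
H(z_n,\lambda P_n)=H+\ln|\lambda|^2,\qquad
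H(\lambda z_n,P_n)=H+\mu\ln|\lambda|^2 .
\end{equation}
In particular the level sets of $H$ are compact over compact subsets of
${\cal C}$.

We now compute Hamilton's equations. Away from the particles, any variation of
the state and any smooth function $v$ satisfy
\begin{align}
(\p\pb-w)\delta\psi&=e^\psi\bar q\,\delta q+\cc,\label{lin}\\
(\p\pb-w)(v\p\psi-\p v)&=e^\psi\bar q\,(v\p q+2q\p v)
 +\p(\p\psi\,\pb v-\p\pb v).\label{lie}
\end{align}
Take $v$ of compact support and equal to $\delta z_n$ near $z_n$. Property (b)
applies to $\eta=\delta\psi+2\re(v\p\psi-\p v)$ and gives
\[
\pi\,\delta H=-\int\left[\pb V\,(\delta q+v\p q+2q\p v)
+\pb v\,(\p^2\nu+\p\psi\,\p\nu)\right]d^2z+\cc
\]
Define
\begin{equation}\label{T}
T=-V\p q-2q\p V-\p^2\nu-\p\psi\,\p\nu ,
\end{equation}
which by eqs.(\ref{psi}--\ref{V}) is holomorphic away from the particles.
Integrating the first term by parts we obtain
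\begin{align}
\delta H&=\sum_nV(z_n)\delta P_n+\frac1\pi\int T\,\pb v\,d^2z+\cc\nonumber\\
&=\sum_n\left[V(z_n)\delta P_n-{\rm Res}_{z_n}T\;\delta z_n\right]+\cc
\end{align}
Hence $\dot z_n=V(z_n)$ and $\dot P_n={\rm Res}_{z_n}T$. The leading term of
$T$ is $P_nV(z_n)/(z-z_n)^2$ at $z_n$ and $\alpha/z^2$ at infinity. Therefore
\begin{equation}\label{qdot}
\dot q=T,\qquad \dot D=\alpha,\qquad D\equiv\sum_nP_nz_n .
\end{equation}

The remaining ADM evolution equation,
\begin{equation}\label{psidot}
\dot\psi=\p V-V\p\psi+\cc,
\end{equation}
also follows. By eqs.(\ref{lin},\ref{lie}) with $v=V$, the difference of its
two sides solves $(\p\pb-w)\eta=0$, and it is bounded at infinity. To study it
near $z_n$, translate the frame so that $V(z_n)=0$; then $\dot\psi$ is
bounded. The function $\p\nu+qV$ is holomorphic and $o(1/|z-z_n|)$, hence
bounded. So $\pb(V\p\psi-\p V)=e^\psi\bar q(\p\nu+qV)$ is locally in $L^p$
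for some $p>2$, and $V\p\psi-\p V$, being $o(1/|z-z_n|)$, is bounded. Property
(a) now gives eq.(\ref{psidot}).

The zeros of $q$, i.e.\ the apparent singularities, have played no role.
{\it The hamiltonian is real analytic and generates the ADM evolution on all
of $\Gamma$.}

\section{Reduction to free motion}

Let $\chi$ be the continuous solution of $\pb\chi=e^\psi\bar q$,
$\chi=o(|z|)$, defined for the moment up to a constant. Set
$\chi_n=\chi(z_n)$ and $\theta_n=\mu_n-P_n\chi_n$. By eq.(\ref{psi}) the matrix
\begin{equation}\label{A}
{\cal A}(z)=\frac12\begin{pmatrix}
q\chi-\p\psi&2q\\
\chi\p\psi-\p\chi-\frac12q\chi^2&\p\psi-q\chi\end{pmatrix}
\end{equation}
is holomorphic away from the particles. It vanishes at infinity, and its
behavior at the particles gives
\begin{equation}\label{An}
{\cal A}=\sum_n\frac{A_n}{z-z_n},\qquad
A_n=\begin{pmatrix}-\theta_n/2&P_n\\
\chi_n(\mu_n+\theta_n)/4&\theta_n/2\end{pmatrix}.
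\end{equation}
The residue $A_n$ is the traceless matrix which has upper right entry $P_n$ and
eigenvector $(1,-\chi_n/2)$ with eigenvalue $-\mu_n/2$. From the behavior at
infinity, $\sum_n\theta_n=\mu$. Adding $c$ to $\chi$ adds $c\mu/2$ to the lower
left entry of $\sum_nA_n$, so we can fix $\chi$ by requiring
\begin{equation}\label{Lambda}
\sum_nA_n=\Lambda\equiv{\rm diag}(-\mu/2,\mu/2).
\end{equation}

We call a variation horizontal if
\begin{equation}\label{hor}
\delta P_n=\sum_{m\neq n}(\theta_nP_m-\theta_mP_n)\,\omega_{nm},\qquad
\omega_{nm}=\frac{\delta z_n-\delta z_m}{z_n-z_m}.
\end{equation}
This defines a real analytic nonlinear connection on $\Gamma\to{\cal C}$. It
commutes with $P\to\lambda P$, because then $\chi\to\chi/\lambda$. We shall
prove that it preserves $H$ and that it is flat.

Introduce
\[
f_n=\frac{\theta_n+P_n\chi}{z-z_n},\qquad
g_n=\frac{\mu_n(\chi-\chi_n)+\frac12P_n(\chi-\chi_n)^2}{z-z_n}.
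\]
Eqs.(\ref{A},\ref{An}) say that $\p\psi=\sum_nf_n$ and $\p\chi=\sum_ng_n$.
Using $\p\psi-q\chi=\sum_m\theta_m/(z-z_m)$ and comparing poles, we can write
eq.(\ref{hor}) as
\begin{equation}\label{dq}
\delta q=\sum_nq_n\delta z_n,\qquad
q_n=\frac{P_n}{(z-z_n)^2}-\frac{P_n\p\psi}{z-z_n}+qf_n .
\end{equation}
On the other hand $\pb f_n=P_ne^\psi\bar q/(z-z_n)$, so that
$(\p\pb-w)f_n=-e^\psi\bar q\,q_n$. By eq.(\ref{lin}), the function
$\delta\psi+2\re\sum_nf_n\delta z_n$ solves $(\p\pb-w)\eta=0$. Near $z_n$ it
differs by a bounded function from $\delta\psi+2\re(\delta z_n\p\psi)$, which
is bounded. At infinity it tends to $-\delta H$. Property (a) gives
\begin{equation}\label{dH}
\delta\psi=-\sum_nf_n\delta z_n+\cc,\qquad \delta H=0 .
\end{equation}

We come to flatness. Inserting eqs.(\ref{dq},\ref{dH}) in
$\pb\,\delta\chi=e^\psi(\bar q\,\delta\psi+\delta\bar q)$ we find
\[
\delta\chi=-\sum_n\left[g_n\delta z_n
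+\frac{\bar P_ne^\psi}{\bar z-\bar z_n}\,\delta\bar z_n\right]+c
\]
with $c$ constant. Indeed the two sides have the same $\pb$, and both are
$o(1/|z-z_n|)$ at the particles and $o(|z|)$ at infinity. Since $\delta\chi_n$
is the value at $z_n$ of $\delta\chi+\delta z_n\p\chi+\delta\bar z_n\pb\chi$,
and $e^\psi$ vanishes there,
\begin{equation}\label{dchi}
\delta\chi_n=\sum_{m\neq n}\left[\mu_m(\chi_n-\chi_m)
+\tfrac12P_m(\chi_n-\chi_m)^2\right]\omega_{nm}+c .
\end{equation}
For $c=0$, eqs.(\ref{hor},\ref{dchi}) are exactly the changes of the upper
right entry and of the eigenvector of $A_n$ under
\begin{equation}\label{schl}
\delta A_n=\sum_{m\neq n}[A_m,A_n]\,\omega_{nm}.
\end{equation}
These equations preserve $\sum_nA_n$, so eq.(\ref{Lambda}) forces $c=0$.

Eqs.(\ref{schl}) are the Schlesinger equations, and we use two classical facts
about them \cite{schlesinger}. They are integrable in the sense of Frobenius.
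Moreover, as $\mu$ is not an integer, $\p{\cal Y}={\cal A}{\cal Y}$ has a unique
solution ${\cal Y}=(1+O(1/z))z^\Lambda$, and its monodromy matrices are
constant along the solutions of eqs.(\ref{schl}).

The map $(z_n,P_n)\mapsto(z_n,A_n)$ is an embedding, so the first fact shows
that the connection is flat. A horizontal lift stays on a level set of $H$,
which is compact over any compact path in ${\cal C}$. Hence every path can be
lifted. Each leaf is therefore the graph of holomorphic functions $P_n$ on the
whole universal cover $\tilde{\cal C}$.

To label the leaves, fix a point of $\tilde{\cal C}$. Let
$P^0=(P_2,\dots,P_\N)$ be the momenta of the leaf at that point, and set
$\Pi=e^{H/2}P^0/|P^0|$. By eq.(\ref{scaling}), $P^0\mapsto\Pi$ is a real
analytic diffeomorphism of ${\mathbb C}^{\N-1}\setminus\{0\}$ which commutes
with complex scalings. Thus $(z_n,\Pi)$ are global coordinates on the pull-back
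$\tilde\Gamma$ of $\Gamma$ to $\tilde{\cal C}$.

From eq.(\ref{hor}) we have $\sum_nz_n\delta P_n=-\mu\sum_nP_n\delta z_n$.
Hence, at fixed $\Pi$,
\begin{equation}\label{W}
dW=\sum_nP_ndz_n,\qquad W\equiv D/\alpha .
\end{equation}
We take $W+\bar W$ as generating function and define
$X^a=\p(W+\bar W)/\p\Pi_a$. From $W(z_n,\lambda\Pi)=\lambda W(z_n,\Pi)$ it
follows that $W=\sum_a\Pi_aX^a$. Comparing the two resulting expressions for
$d(W+\bar W)$ we reach the following result.

\medskip
{\it For every $\N$ and all admissible $\mu_n$ and $\mu$, the functions
$X^a,\Pi_a$ are real analytic on all of $\tilde\Gamma$ and satisfy
\begin{equation}\label{free}
\sum_nP_ndz_n+\cc=\sum_{a=1}^{\N-1}\Pi_adX^a+\cc,\qquad
H=\ln\sum_{a=1}^{\N-1}|\Pi_a|^2 .
\end{equation}
At fixed positions the map $P\mapsto\Pi$ is a diffeomorphism. At fixed $\Pi$
the map $z_n\mapsto X$ is a local diffeomorphism, and the motion is}
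\begin{equation}\label{line}
\Pi={\rm const},\qquad X^a(t)=X^a(0)+t\,\bar\Pi_a/|\Pi|^2 .
\end{equation}

The map to $(X,\Pi)$ is a local diffeomorphism because it preserves the
symplectic form. Eq.(\ref{line}) gives $4\N-5$ independent real constants of
motion on $\tilde\Gamma$, the largest possible number. The generators
$\Pi_aX^b-\bar\Pi_b\bar X^a$ of $U(\N-1)$ are conserved, as suggested in
\cite{CM}. A braiding of the particles acts on $\Pi$ by a diffeomorphism which
preserves $|\Pi|$; we do not claim that it is linear.

Setting $\delta z_n\propto z_n$ in eq.(\ref{hor}) shows that
\begin{equation}\label{dil}
(z_n,P_n)\to(\lambda z_n,\lambda^{-\mu}P_n)
\end{equation}
moves a point along its leaf. Hence
$W(\lambda z_n,\Pi)=W(z_n,\lambda^\alpha\Pi)$. For $\lambda>0$ the
transformation (\ref{dil}) sends $X$ to $\lambda^\alpha X$. A full rotation of
the configuration gives the identification
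$(X,\Pi)\sim(e^{2\pi i\alpha}X,e^{-2\pi i\alpha}\Pi)$. The free motion thus
has a conical identification which depends only on the total energy. For
$\N=2$ there is no other braiding, $X\propto(z_2-z_1)^\alpha$, and we recover
the cone of \cite{hooft,CMS1}.

\section{The dilatation law for clusters}

From now on $C$ denotes positive constants which depend only on $\N$, $\mu_n$
and $\mu$. The solutions of eqs.(\ref{psi},\ref{nu}) are logarithmic potentials,
\begin{equation}\label{pot}
\psi(z)=-H+\int\ln|z-y|^2dm(y),\qquad
\nu(z)=\nu_\infty+\int\ln|z-y|^2d\rho(y).
\end{equation}
Here $dm=(w/\pi+\sum_n\mu_n\delta^2(y-z_n))d^2y$ and $d\rho=w\nu\,d^2y/\pi$ are
positive measures of total mass $\mu$ and $1$.

Let $\Psi(x,r)$ and $\hat\nu(x,r)$ be the averages of $\psi$ and $\nu$ on the
circle $|z-x|=r$, and let $\Psi_i(r)=\Psi(z_i,r)$. By eq.(\ref{pot}),
\begin{equation}\label{mono}
\Psi_i(r)-\mu_i\ln r^2\ \hbox{ increases},\qquad
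\Psi(x,r)-\mu\ln r^2\ \hbox{ decreases to }-H .
\end{equation}
We measure the size of the system and of the lapse by
\[
R=\max_{i,j}|z_i-z_j|,\qquad \ell=e^{H/2}R^\alpha,\qquad
\nu_*=2+\hat\nu(z_1,R).
\]
Let $d(z)$ be the distance from $z$ to the nearest particle, and let
$\gamma=\min(\alpha,\mu_1,\dots,\mu_\N)$.

The following estimates are proved in appendix 2. Within distance $2R$ of the
particles, $\nu\leq C\nu_*$. If the annulus $r_1<|z-z_i|<r_2$ contains no
particle, with $0\leq r_1<r_2\leq\infty$, then for
$4r_1\leq r=|z-z_i|\leq r_2/4$
\begin{equation}\label{neck}
r^2w+r^2|q|^2e^{\Psi_i(r)}\leq
C\left[(r_1/r)^{2\gamma}+(r/r_2)^{2\gamma}\right].
\end{equation}
Moreover
\begin{align}
\Psi_i(R)&\leq-H+\mu\ln R^2+C,\label{top}\\
|\dot z_j-\dot z_i|&\leq C\sqrt{\nu_*}\,e^{\Psi_i(r)/2},
 &&r=|z_j-z_i|,\label{vel}\\
|V(x)-V(z_i)|&\leq C\nu_*\,e^{\Psi_i(r)/2},
 &&r=|x-z_i|\leq\min(R,2d(x)).\label{vel2}
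\end{align}
The velocities are thus controlled by $\nu_*$. Our aim is to bound its time
integral.

Consider a particle $i$ and a set $I\ni i$ of at least two particles but not
all of them. Put
\[
r_1=\max_{n\in I}|z_n-z_i|,\quad r_2=\min_{n\notin I}|z_n-z_i|,\quad
L=\ln\frac{r_2}{r_1},\quad D_I=\sum_{n\in I}P_n(z_n-z_i).
\]
We call $(i,I)$ a cluster when $L\geq L_0$, where $L_0\geq6$ will be fixed
below. Until then the constants do not depend on $L_0$. We use the frame in
which $z_i\equiv0$, so that $V(0)=0$. Writing $D_I=\oint zq\,dz/2\pi i$ on
$|z|=4r_1$, we obtain from eqs.(\ref{mono},\ref{neck},\ref{vel})
\begin{equation}\label{DI}
|D_I|\leq Cr_1e^{-\Psi_i(r_1)/2}\leq Ce^{H/2}r_1^\alpha,\qquad
|D_I\dot L|\leq C\sqrt{\nu_*}\,.
\end{equation}
In the second inequality we used that $e^{\Psi_i(r)/2}/r$ decreases. The same
contour integral with $r_1=R$, $r_2=\infty$ gives $|D|\leq C\ell$.

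To compute $\dot D_I$, let $r_0=\sqrt{r_1r_2}$ and $v=z\,h(|z|/r_0)$, where $h$
is a fixed smooth function equal to $1$ on $[0,1]$ and to $0$ beyond $2$. Then
$\dot D_I=-\frac1\pi\int T\,\pb v\,d^2z$. Inserting eqs.(\ref{T},\ref{pot}) and
integrating by parts we obtain the exact relation
\begin{equation}\label{virial}
\dot D_I=\int\p v\,d\rho-\iint\frac{v(x)-v(y)}{x-y}\,dm(x)\,d\rho(y)
-\frac1\pi\int V(\p q\,\pb v+2q\,\p\pb v)\,d^2z .
\end{equation}
The last term is $O(\nu_*e^{-\gamma L/2})$ by eqs.(\ref{neck},\ref{vel2}) and
Cauchy's estimate for $\p q$.

For the other two terms, divide the plane into the inner disk
$|z|\leq r_1e^{L/4}$, the outer region $|z|\geq r_1e^{3L/4}$ and the annulus
between them. By eq.(\ref{neck}), the annulus has mass $O(e^{-\gamma L/2})$ for
$m$ and $O(\nu_*e^{-\gamma L/2})$ for $\rho$. The kernel of the double integral
is bounded. It equals $1$ if both points are inner, it vanishes if both are
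outer, and it is $O(e^{-L/2})$ if one is inner and the other outer. Let $m_I$
and $F_I$ be the masses of the inner disk for $m$ and $\rho$. We have found
\begin{equation}\label{law}
\dot D_I=(1-m_I)F_I+O(\nu_*e^{-\gamma L/2}),\qquad 1-m_I\geq\alpha .
\end{equation}
This is the cluster version of $\dot D=1-\mu$.

The lapse can be large only if some cluster has a large product $F_IL$.
Precisely, we prove in appendix 2 that
\begin{equation}\label{lapse}
\nu_*\leq2\sum_{\rm clusters}F_I\,(L-L_0)+C(L_0+\ln\nu_*).
\end{equation}
This suggests considering the locally Lipschitz function
\[
{\cal M}=\sum_{\rm clusters}(L-L_0)\re D_I .
\]
Since $Lr_1^\alpha=Le^{-\alpha L}r_2^\alpha$, eq.(\ref{DI}) gives
$|{\cal M}|\leq C\ell$. From eqs.(\ref{DI},\ref{law},\ref{lapse}), for almost
every $t$,
\[
\dot{\cal M}\geq\frac\alpha2\nu_*-C(L_0+\ln\nu_*)
-C\nu_*e^{-\gamma L_0/2}-C\sqrt{\nu_*}\,.
\]
We now fix $L_0$ so large that $Ce^{-\gamma L_0/2}\leq\alpha/8$, and conclude
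that
\begin{equation}\label{mor}
\dot{\cal M}\geq\frac\alpha4\,\nu_*-C,\qquad |{\cal M}|\leq C\ell .
\end{equation}

\section{Singularities of the motion}

Let $[0,t_+)$ be the maximal forward interval of existence of a solution. The
past is treated by the symmetry $(t,P)\to(-t,-P)$.

Eqs.(\ref{top},\ref{vel}) give $|\dot\ell|\leq C\sqrt{\nu_*}$, while
eq.(\ref{mor}) gives $\int_0^t\nu_*\,dt'\leq C(t+\ell(0)+\ell(t))$. By the
Schwarz inequality,
$\ell(t)\leq\ell(0)+C\sqrt{t\,(t+\ell(0)+\ell(t))}$. Solving for $\ell(t)$ we
obtain
\begin{equation}\label{growth}
C^{-1}|D(0)+\alpha t|\leq\ell(t)\leq C(\ell(0)+t),\qquad
\int_0^t\nu_*\,dt'\leq C(\ell(0)+t).
\end{equation}

Suppose that $t_+$ is finite. Then $R$ is bounded, and by
eqs.(\ref{top},\ref{vel},\ref{growth}) the relative velocities are square
integrable on $[0,t_+)$. So all the differences $z_i-z_j$ have limits. If none
of these were zero, the solution would stay in a compact subset of $\Gamma$ and
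could be continued. We have proved the following.

\medskip
{\it If $t_+<\infty$, the relative positions converge to finite limits and at
least two particles collide. If $t_+=\infty$, the size $R$ lies between two
positive multiples of $t^{1/\alpha}$ for large $t$, so there are no bound
states.}
\medskip

By eq.(\ref{growth}), all the particles can collide together only if $D\to0$.
This requires the angular momentum, which is proportional to ${\rm Im}\,D$, to
vanish.

We now estimate the probability of a collision. Join the particles by a
spanning tree of minimal length. Its edge vectors $\xi_e=z_i-z_j$ are
coordinates on ${\cal C}$, and the conjugate momentum $p_e$ is the sum of the
$P_n$ on one side of the edge $e$. In appendix 2 we show that
\begin{equation}\label{tree}
|p_e|\leq Ce^{-\Psi_i(|\xi_e|)/2}\leq Ce^{H/2}|\xi_e|^{-\mu}.
\end{equation}
The smallest distance $r_{\min}$ between particles is the length of an edge
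$e$. As $F_I\leq1$, eq.(\ref{lapse}) implies $\nu_*\leq C(1+\ln(R/r_{\min}))$.
Eqs.(\ref{vel},\ref{tree}) then give, almost everywhere in $\Gamma$,
\begin{equation}\label{rate}
\left|\frac{d}{dt}\ln r_{\min}\right|\leq
C\,\frac{\sqrt{1+\ln(R/|\xi_e|)}}{|\xi_e|\,|p_e|}.
\end{equation}

The right hand side is integrable for the Liouville measure on every set where
$|H|$ and $R$ are bounded. Indeed there are finitely many trees. For each of
them, integration over the momenta allowed by eq.(\ref{tree}) leaves a factor
$|\xi_e|^{-1-\mu}$, times a logarithm, for the shortest edge, and a factor
$|\xi_{e'}|^{-2\mu}$ for each other edge. These are locally integrable in the
plane because $\mu<1$.

Now take a set of initial data with $|H|$ and $R$ bounded, and a time $t_1$. By
eq.(\ref{growth}) the solutions stay in a set of the same kind up to
$\min(t_1,t_+)$. The flow preserves the Liouville measure wherever it is
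defined. By Fubini's theorem, the total variation of $\ln r_{\min}$ up to
$\min(t_1,t_+)$ has a finite integral over the initial data. It is therefore
finite for almost all of them, and for these $t_+>t_1$. Taking a countable
union we reach the following conclusion.

\medskip
{\it Outside a set of Liouville measure zero, the motion exists for all real
times and is free of collisions.}

\section{The asymptotic motion}

Consider any solution with $t_+=\infty$. After rescaling $P$ and $t$ and
shifting the origin of time, we may assume $H=0$ and $W=t+ib$ with $b$ real.
We take $t>0$.

At infinity $w=\alpha^2|W|^2|z|^{-2\alpha-2}(1+O(|z|^{-\epsilon}))$, where
$\epsilon>0$ is small and $2\alpha+\epsilon$ is not an integer. Thus
$\psi-\mu\ln|z|^2-|W|^2|z|^{-2\alpha}$ is a decaying harmonic function plus
$O(|z|^{-2\alpha-\epsilon})$. Treating eq.(\ref{V}) in the same way we have
\begin{align}
e^{-\psi}&=|\phi'(z)|^2-|W|^2|z|^{-2}+O(|z|^{-2-\epsilon}),\label{asm}\\
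V&={\rm const}+\bar Wz|z|^{-2\alpha}\left(\ln|z|^2+\nu_\infty+1/\alpha\right)
+O(|z|^{1-2\alpha-\epsilon}),\label{asV}
\end{align}
where $\phi=z^\alpha(1+c_1/z+\dots)/\alpha$ is holomorphic. These expansions
can be differentiated in $z$ and are locally uniform in $t$.

We define the renormalized area $a$ of the time slice by
\[
\frac1\pi\int_{|z|<r}e^{-\psi}d^2z=\frac{r^{2\alpha}}\alpha-|W|^2\ln r^2+a+o(1).
\]
Eq.(\ref{psidot}) is the continuity equation
$\p_te^{-\psi}=-2\re\p(Ve^{-\psi})$. There is no flux into the particles,
because $(z-z_n)(V-\dot z_n)e^{-\psi}\to0$ at $z_n$. Let $\langle\cdot\rangle$
denote the average on $|z|=r$. The time derivative of the left hand side is then
$-2\re\langle\bar zVe^{-\psi}\rangle=-2t(\ln r^2+\nu_\infty+1/\alpha)+o(1)$.
The constant in eq.(\ref{asV}) does not contribute, since
$\langle\bar ze^{-\psi}\rangle\to0$. Hence
\begin{equation}\label{adot}
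\dot a=-2t\,(\nu_\infty+1/\alpha).
\end{equation}

Next we construct an approximate dilatation of the slice. By eq.(\ref{asm}),
the equation $\p\pb U=e^{-\psi}$ has a real solution on the plane with
\[
U=|\phi|^2-\tfrac12|W|^2(\ln|z|^2)^2+a\ln|z|^2+O(|z|^{-\epsilon}).
\]
The coefficient of the logarithm is fixed by Gauss' theorem. Put
$Y=e^\psi\pb U$. Near a particle $Y=O(|z-z_n|^{\mu_n+\epsilon})$, and its
derivatives lose one power. At infinity
\[
Y=\frac\phi{\phi'}+z|z|^{-2\alpha}
\left(a-|W|^2\ln|z|^2+\frac{|W|^2}\alpha\right)+O(|z|^{1-2\alpha-\epsilon}).
\]
From $\p Y-Y\p\psi=1$ we get $\p(e^{-\psi}\pb Y)=|q|^2Y$. Together with
eqs.(\ref{nu},\ref{V}) this gives the identity
\begin{multline}\label{squares}
e^{-\psi}|\pb Y+W\pb V|^2+|qY-W\p\nu|^2\\
=\p(\bar Ye^{-\psi}\pb Y)+|W|^2\,\pb(\nu\p\nu)
-2\re\left[\bar W\,\pb(\nu qY)\right].
\end{multline}
Let $\pi{\cal E}\geq0$ be the integral of the left hand side over the plane.
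The particles give no boundary terms. At infinity, up to $o(1)$,
\begin{gather*}
\langle\bar z\bar Ye^{-\psi}\pb Y\rangle=-a+|W|^2(\ln r^2-2/\alpha),\\
\langle z\nu\p\nu\rangle=\ln r^2+\nu_\infty,\qquad
\langle z\nu qY\rangle=W(\ln r^2+\nu_\infty).
\end{gather*}
Therefore ${\cal E}=-a-|W|^2(\nu_\infty+2/\alpha)$. Combining this with
eq.(\ref{adot}) we obtain the monotonicity formula
\begin{equation}\label{lyap}
\dot\Phi=-\frac{2t\,{\cal E}}{|W|^4},\qquad
\Phi\equiv-\frac a{|W|^2}+\frac1\alpha\ln|W|^2 .
\end{equation}
Since ${\cal E}\geq0$ we have $\Phi\geq\nu_\infty+\alpha^{-1}\ln|W|^2$. In
appendix 2 we show that $\nu_\infty+\ln R^2\geq-C$, and for large $t$
eq.(\ref{growth}) gives $R^\alpha\leq C|W|$. Thus $\Phi$ is bounded below and
$t{\cal E}/|W|^4$ is integrable at infinity.

Set $z_1\equiv0$ and introduce the rescaled state
$\zeta_n=W^{-1/\alpha}z_n$, $\hat P_n=W^{\mu/\alpha}P_n$. It has $H=0$,
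$D=\alpha$ and the same $\nu_*$, and its size is bounded above and below. By
eq.(\ref{dil}) it moves on a fixed leaf. If $\hat V$ is its shift field,
normalized by $\hat V(0)=0$, then
\begin{equation}\label{zdot}
W\dot\zeta_n=\hat V(\zeta_n)-\zeta_n/\alpha .
\end{equation}
Apply eq.(\ref{cauchy}) to $Y+WV-z/\alpha$, whose value at $z_n$ is
$W\dot z_n-z_n/\alpha$. The Schwarz inequality and eqs.(\ref{top},\ref{kernel})
give $|W\dot z_n-z_n/\alpha|^2\leq C{\cal E}R^{2\mu}$. For large $t$ this means
$|\dot\zeta_n|^2\leq C{\cal E}/|W|^4$, and so
\begin{equation}\label{L2}
\int^\infty t\,|\dot\zeta|^2dt<\infty .
\end{equation}

We call a state with $H=0$ and $D=\alpha$ self-similar if the right hand side
of eq.(\ref{zdot}) vanishes. It then generates the exact solution
$z_n=\zeta_nW^{1/\alpha}$. In the coordinates $X$ of a leaf, that right hand
side is the vector field $\bar\Pi/|\Pi|^2-X$. Hence {\it self-similar states
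are isolated on each leaf}.

Eq.(\ref{L2}) alone does not imply that $\zeta$ converges. It does imply that
the oscillation of $\zeta$ on $[t,2t]$ tends to zero. Together with
eq.(\ref{growth}), it also lets us choose in each such interval a time so that,
as $t\to\infty$, $\nu_*$ stays bounded and $W\dot\zeta\to0$. We call these times
regular. By appendix 3, every sequence of regular times tending to infinity has
a subsequence along which the rescaled fields converge to those of a
self-similar state. In that state, particles whose positions have merged are
replaced by a single particle.

Let $\Omega$ be the set of limit points of $\zeta(t)$, and suppose that it
contains more than one point. Choose $\zeta^*\in\Omega$ with the largest number
$\N'\geq2$ of distinct positions, and surround these positions by small
disjoint disks. Choose a ball $B$ of radius $s_0$ around $\zeta^*$ whose
closure misses some point of $\Omega$, and in which each particle stays in its
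disk. By the choice of $\N'$, at every point of $\Omega\cap B$ all the
particles in the same disk coincide.

There are time intervals $J_k$, going to infinity, on which $\zeta$ starts at
$\zeta^*+o(1)$ and runs inside $B$ until it reaches the boundary. On each
$J_k$, the monodromy matrices of ${\cal Y}$ along fixed loops around the disks
are constant. For every $s\in(0,s_0)$ we can find regular times in $J_k$ at
which $|\zeta-\zeta^*|\to s$. Using one value of $s$, we pass to a subsequence
for which the monodromy matrices converge. For each $s$, a further subsequence
then gives a self-similar $\N'$-body state at distance $s$ from $\zeta^*$. All
these states have the same monodromy matrices.

They also have the same masses $\mu_I^*\in(0,1)$, since the traces are
$2\cos\pi\mu_I^*$. Transport two of them horizontally to $\zeta^*$ along
straight segments, and let ${\cal Y}_1$ and ${\cal Y}_2$ be the corresponding
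solutions. The matrix ${\cal Y}_1{\cal Y}_2^{-1}$ is single valued. It is
$O(|z-\zeta_I^*|^{-\mu_I^*})$ at the poles, hence entire, and it tends to $1$
at infinity. So ${\cal Y}_1={\cal Y}_2$ and the two states lie on the same
leaf. We have found uncountably many self-similar states on one leaf, which is
impossible because they are isolated. Thus $\Omega$ is a single point.

\medskip
{\it For every solution which exists for all $t\geq0$ there are constants
$\zeta_n$, not all zero, such that
\begin{equation}\label{final}
z_n(t)-z_1(t)=t^{1/(1-\mu)}\,(\zeta_n+o(1)),\qquad t\to+\infty .
\end{equation}
The distinct values of the $\zeta_n$ are the positions in an exact self-similar
solution with the same total energy. By sect.5, almost every solution has such
a limit both in the future and in the past.}
\medskip

Some of the $\zeta_n$ may coincide; this describes particles which leave
together. For $\N=2$ the rescaled position is constant, and one recovers the
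exact trajectory $z_2-z_1\propto(t+ib)^{1/(1-\mu)}$ of \cite{BCV,MS}.

\section*{Appendix 1: Existence and regularity of the fields}

We use Picard's theorem in the form proved in \cite{troyanov}. Given distinct
points on the sphere and numbers $k_j>-1$ with $\sum_jk_j<-2$, there is a
unique conformal metric of given constant negative curvature whose density near
the $j$-th point is $|s|^{2k_j}$ times a positive continuous function, $s$
being a local coordinate.

Eq.(\ref{psi}) is this problem for the metric $w|dz|^2$, since
$\p\pb\ln w=w$. The exponent at a finite point is the order of $q$, increased
by $\mu_n$ at $z_n$. If $q\sim z^{-k}$ at infinity, with $k\geq2$, the exponent
there is $k-\mu-2$. All exponents exceed $-1$ and their sum is $-2-\kappa$. So
$\psi$ exists and is unique at every point of $\Gamma$.

Write $\psi=\sum_n\mu_n\ln|z-z_n|^2+\kappa\ln(1+|z|^2)+u$. Then
$H=-u(\infty)$ and
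\[
(1+|z|^2)^2\p\pb u=Ge^u-\kappa,\qquad
G=|q|^2(1+|z|^2)^{\kappa+2}\prod_n|z-z_n|^{2\mu_n}.
\]
The function $G$ belongs to $L^p$ of the sphere for some $p>1$, so
$u\in W^{2,p}$, which embeds in a H\"older space.

If $\eta$ is as in (a), its singularities are removable and
$\eta\in W^{2,p}$. Then $\int(|\p\eta|^2+w|\eta|^2)d^2z=0$, which proves (a).
The linearization of the equation for $u$ is thus an injective Fredholm
operator of index zero from $W^{2,p}$ to $L^p$, hence invertible.

To move the particles, pull the equation back by
$z\to z+\sum_n\varepsilon_nh_n(z)$, where the $h_n$ are smooth, have disjoint
compact supports and equal $1$ near $z_n$. The singular points are now fixed.
The equation is a real analytic map of $(u,\varepsilon_n,P_n,\mu)$ into $L^p$,
and the implicit function theorem shows that $u$ and $H$ are real analytic.
Differentiating gives the regularity of $\delta\psi+2\re(v\p\psi)$ used in the
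text.

The function $\nu=\p\psi/\p\mu$ solves eq.(\ref{nu}), as noted in \cite{MS}. It
is unique by (a) and non-negative by the maximum principle. On the sphere it
satisfies $(\p\pb-w)\nu=-\pi\delta_\infty$, which is (b).

The sources $\pb V$ and $\pb\chi$ are $O(|z-z_n|^{2\mu_n-1})$ at the particles
and $O(|z|^{2\mu-2}\ln|z|)$ at infinity. Thus eq.(\ref{cauchy}) defines $V$ and
$\chi$. They are $O(|z|^{1-\epsilon})$ at infinity and H\"older continuous at
$z_n$ with any exponent below $\min(1,2\mu_n)$. The above change of variable
multiplies the Cauchy kernel by a bounded factor which is analytic in the
$\varepsilon_n$. Hence the pulled back $V$ and $\chi$ are analytic in the
state, and their variations are continuous and $o(|z|)$.

Finally, $\psi-\mu_n\ln|z-z_n|^2$ and $\nu$ are H\"older continuous at $z_n$,
and the $o(1)$ terms in eqs.(\ref{psi},\ref{nu}) are $O(|z|^{-\epsilon})$. By
interior elliptic estimates on rescaled annuli all these remainders can be
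differentiated, each derivative giving a factor $1/|z-z_n|$ or $1/|z|$.

\section*{Appendix 2: Estimates uniform in the positions}

We have $\Psi(x,r)=-H+\int\ln\max(r,|x-y|)^2dm(y)$, and similarly for
$\hat\nu$. From $|z-y|\leq\max(r,|x-y|)(1+|z-x|/r)$ it follows that
\begin{equation}\label{upper}
\begin{split}
\psi(z)&\leq\Psi(x,r)+2\mu\ln(1+|z-x|/r),\\
\nu(z)&\leq\hat\nu(x,r)+2\ln(1+|z-x|/r).
\end{split}
\end{equation}
In particular $\nu(z)\leq\nu_*+2\ln(1+|z-z_1|/R)$. If $|z_n-x|\leq r$, the
share of particle $n$ in the first bound can be replaced by its exact value
$2\mu_n\ln(|z-z_n|/r)$. For $r=|z_i-z_j|$, since $\mu_i,\mu_j>0$ and $\mu<1$,
this gives
\begin{equation}\label{kernel}
\int\frac{r^2e^{\psi}\,[1+\ln(1+|z-z_i|/r)]}{|z-z_i|^2|z-z_j|^2}\,d^2z
\leq Ce^{\Psi_i(r)}.
\end{equation}

Jensen's inequality for the probability measure $dm/\mu$ bounds
$e^{\Psi(x,r)-\psi(z)}$ by the average over $y$ of
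$(\max(r,|x-y|)/|z-y|)^{2\mu}$. Hence the integral of $e^{-\psi}$ over
$|z-x|<r$ is at most $Cr^2e^{-\Psi(x,r)}$. As $\int w\,d^2z=\pi\kappa$, the
Schwarz inequality gives
\begin{equation}\label{L1}
\int_{|z-x|<r}|q|\,d^2z\leq Cr\,e^{-\Psi(x,r)/2}.
\end{equation}
By the mean value property of $q$ and eq.(\ref{upper}),
\begin{equation}\label{point}
|q(z)|\leq C\,d(z)^{-1}e^{-\Psi(z,d(z))/2},\qquad w(z)\leq C\,d(z)^{-2}.
\end{equation}

{\it Proof of eqs.(\ref{neck},\ref{top}).} Let $z_i=0$. For
$2r_1\leq r=|z|\leq r_2/2$, the mean value property on a disk of radius $r/2$
and eq.(\ref{L1}) give $|zq|\leq Ce^{-\Psi_i(r)/2}$. Split the Laurent series
of $zq$ into its negative and non-negative powers, and take
$4r_1\leq r\leq r_2/4$. By Cauchy's estimates the first part is at most
$C(r_1/r)e^{-\Psi_i(2r_1)/2}$ and the second at most $Ce^{-\Psi_i(r_2/2)/2}$.
The first is absent if $r_1=0$ and the second if $r_2=\infty$. By
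eq.(\ref{mono}) their sum is at most
$Ce^{-\Psi_i(r)/2}[(r_1/r)^\alpha+(r/r_2)^{\mu_i}]$. With eq.(\ref{upper}) this
proves eq.(\ref{neck}). The case $r_1=R$, $r_2=\infty$ shows that
$\int_{|y|>R}\ln(|y|/R)\,dm\leq C$, which is eq.(\ref{top}).

{\it Proof of eqs.(\ref{vel},\ref{vel2}).} Apply the Schwarz inequality to
eq.(\ref{cauchy}) for $V$, using $\int w\nu\,d^2z=\pi$, the bound on $\nu$ and
eq.(\ref{kernel}). This gives eq.(\ref{vel}). For eq.(\ref{vel2}) the same
argument applies outside the disk $|z-x|<r/4$. Inside it,
$|\pb V|=\nu\sqrt w\,e^{\psi/2}\leq C\nu_*e^{\Psi_i(r)/2}/r$ by
eq.(\ref{point}).

{\it Proof of eq.(\ref{lapse}).} Since $\int w\nu\,d^2z=\pi$ and
$\int w\,d^2z=\pi\kappa$, there is a point $y$ with $d(y)>0$ and
$\nu(y)\leq1/\kappa$. By eq.(\ref{point}) and Harnack's inequality,
$\hat\nu(y,d(y)/4)\leq C$. If $z_i$ is the particle nearest to $y$,
eq.(\ref{upper}) gives $\nu(z_i)\leq C$. Let $F(r)\leq1$ be the mass of the
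disk $|z-z_i|\leq r$ for $\rho$. Then
\[
\nu_*\leq C+\hat\nu(z_i,R)=C+\nu(z_i)+2\int_0^RF(r)\frac{dr}r .
\]
Cut the integral at the distances from $z_i$ to the other particles, the
largest of which is at least $R/2$. An interval $(r_1,r_2)$ of logarithmic
length less than $L_0$ contributes at most $L_0$ to the integral. Any other
interval with $r_1>0$ defines a cluster, and on it eq.(\ref{neck}) gives
\[
F(r)\leq F_I+\min\left(1,C\nu_*(r/r_2)^{\gamma/2}\right).
\]
Its contribution is at most $F_I(L-L_0)+L_0+C\ln\nu_*$. On the interval with
$r_1=0$ the same bound on $F$ holds without $F_I$. Summing gives
eq.(\ref{lapse}).

In the same way, the mass of $|z-z_1|>r$ for $\rho$ is at most
$\min(1,C\nu_*(R/r)^\gamma)$. Hence
$\nu_*\leq\nu_\infty+\ln R^2+C\ln\nu_*$, and so $\nu_\infty+\ln R^2\geq-C$.

{\it Proof of eq.(\ref{tree}).} For each particle $n$ on one side of the edge
$e=(i,j)$, let $d_n$ be its distance from the set of particles on the other
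side. The function $h=\max_n\max(0,1-|z-z_n|/d_n)$ equals $1$ on the particles
of the first side and $0$ on the others. Thus
$p_e=-\frac1\pi\int q\,\pb h\,d^2z$.

In a minimal tree, no edge of the path joining two particles is longer than
their distance. The path from $n$ to the nearest particle of the other side
contains $e$. Therefore $d_n\geq|\xi_e|$, and the disk $|z-z_n|<d_n$ lies in
$|z-z_i|<\N d_n$. Eq.(\ref{L1}) gives
$|p_e|\leq C\sum_ne^{-\Psi_i(\N d_n)/2}$, and eq.(\ref{mono}) completes the
proof.

\section*{Appendix 3: Limits in which particles merge}

Consider a sequence of states with $H=0$, $D=\alpha$ and $\nu_*$ bounded, whose
positions converge to $\N'\geq2$ distinct points $\zeta_I^*$. We show that
along a subsequence $q,\psi,\nu,V,\chi$ and ${\cal A}$ converge, away from
these points, to the fields of an $\N'$-body state with the same $\mu$, $H$ and
$D$. We also show that the velocities converge.

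By eqs.(\ref{mono},\ref{point}), $|q|\leq Cd^{-1-\mu}$. So a subsequence of $q$
converges to a function $q^*$ with at most simple poles at the $\zeta_I^*$.
Contour integrals on a large circle show that $q^*\sim\alpha/z^2$, and in
particular $q^*\neq0$.

By eq.(\ref{neck}) the measures $m$ and $\rho$ have tails which decay uniformly
as a power. By eq.(\ref{point}) their densities are locally bounded away from
the $\zeta_I^*$. Along a subsequence they converge weakly with no loss of mass,
and $\nu_\infty$, which is bounded, converges too. The potentials (\ref{pot})
then converge locally uniformly away from the $\zeta_I^*$, and so do their
derivatives by elliptic estimates.

The limit of $m$ consists of the density $w^*/\pi=|q^*|^2e^{\psi^*}/\pi$ and of
atoms $\mu_I^*\geq\sum_{n\in I}\mu_n$. As $q^*\neq0$ we have
$\sum_I\mu_I^*<\mu$. By eq.(\ref{pot}),
$e^{\psi^*}=O(|z-\zeta_I^*|^{2\mu_I^*})$, so $w^*$ is locally in $L^p$ for some
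$p>1$. Thus $\psi^*$ is the solution of appendix 1 for the masses $\mu_I^*$,
with $H=0$. The limit $\nu^*$ is bounded near the $\zeta_I^*$ and equals
$\ln|z|^2+O(1)$ at infinity. By (a) it is the lapse of this state.

The integral of $e^\psi|q|=\sqrt w\,e^{\psi/2}$ over a disk of radius $r$
around $\zeta_I^*$ is $O(r)$, uniformly along the sequence, and
eq.(\ref{neck}) controls the region near infinity. We can therefore pass to the
limit in eq.(\ref{cauchy}) for $V$ and $\chi$. The normalization
(\ref{Lambda}) is a contour integral on a large circle, so ${\cal A}$
converges, and with it the monodromy of ${\cal Y}$ along fixed loops.

Finally, let $n\in I$ and let $x$ be at a small fixed distance $r$ from
$\zeta_I^*$. Far enough in the sequence,
eqs.(\ref{mono},\ref{top},\ref{vel2}) give
$|V(x)-V(z_n)|\leq C\nu_*(r/R)^{\mu_n}R^\mu$. Hence
$V(z_n)\to V^*(\zeta_I^*)$. If the right hand side of eq.(\ref{zdot}) tends to
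zero along the sequence, the limit state is therefore self-similar.

\end{document}
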